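\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\ISO}{\mathsf{ISO}(\G,\H)}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dir}{\mathrm{dir}}

\title{A Short Proof of the Supercritical Size-Width Trade-Off\\
for Tree-Like Resolution on Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz, Lichter, and Vinall-Smeeth constructed graphs of order $\Theta(n)$ whose isomorphism formula has a refutation of narrow width $k$, while all tree-like refutations of narrow width $k+t-1$ have size $2^{\Omega(n^{k/(t+1)})}$. Their proof passes through a chain of games and imports the analysis of compressed grids by de Rezende, Fleming, Janett, Nordstr\"om, and Pang. We give a short proof that works directly on the refutation and uses no outside result except the Chinese remainder theorem. It also extends the range of the trade-off from $t\le\frac25k-1$ to $t\le k-1$, which answers a question of the original paper.
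\end{abstract}

\section{Introduction}

Restricting one resource of a proof can make another one very expensive. Such a trade-off is called \emph{supercritical} if the second resource is pushed beyond what any formula needs without the restriction. Razborov~\cite{Razborov} showed that this happens in tree-like resolution: refutations of small width may have to be far larger than the trivial exponential bound. Berkholz, Lichter, and Vinall-Smeeth~\cite{BLV} proved a trade-off of this kind for the formulas $\ISO$, which state that two graphs are isomorphic. Their lower bound is super-exponential even in the size of the formula.

We give a simpler proof of their result. The first form concerns narrow resolution~\cite{GT}, in which axioms do not count towards the width. Throughout, asymptotic notation treats $k$ and $t$ as constants.

\begin{theorem}\label{thm:narrow}
Let $k\ge3$, $1\le t\le k-1$, and $n\ge1$ be integers. There are non-isomorphic colored graphs $\G$ and $\H$ of order $\Theta(n)$ and color class size $16$ such that
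\begin{enumerate}
\item $\ISO$ has a $k$-narrow refutation, and
\item all tree-like $(k+t-1)$-narrow refutations of $\ISO$ have size $2^{\Omega(n^{k/(t+1)})}$.
\end{enumerate}
\end{theorem}

\noindent For $t=1$ this is the bound $2^{\Omega(n^{k/2})}$ at narrow width $k$. The second form concerns plain resolution.

\begin{theorem}\label{thm:plain}
For the same parameters and the same graphs,
\begin{enumerate}
\item $\ISO$ has a resolution refutation of width at most $k+15$, and
\item all tree-like resolution refutations of $\ISO$ of width at most $k+t-1$ have size $2^{\Omega(n^{k/(t+1)})}$.
\end{enumerate}
\end{theorem}

\noindent In~\cite{BLV} these theorems are obtained for $t\le\frac25k-1$, with $k+16$ in place of $k+15$. The authors ask whether it is necessary to stop at width about $\frac75k$, given that the depth bound of~\cite{RFJNP} reaches about $2k$. Theorem~\ref{thm:narrow} shows that it is not.

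\paragraph{Compressed CFI Graphs and the Original Proof.}
Grohe, Lichter, Neuen, and Schweitzer~\cite{GLNS} compressed the Cai-F\"urer-Immerman (CFI) graphs~\cite{CFI} over a long cylindrical grid by identifying the vertices of each row periodically. In their analysis a robber hides in one end of the grid and changes ends along periodic paths. The cops can stop this only by building a wall, which they must then push slowly through the whole grid. De Rezende, Fleming, Janett, Nordstr\"om, and Pang~\cite{RFJNP} chose the periods so that this survives additional cops. They locate the wall, their \emph{virtual cordon}, through the rows that contain a single cop.

To pass from depth to tree-like size, \cite{BLV} replaces every vertex by two twins, a graph analogue of xorification (cf.~\cite{Urquhart}). The obstacle is that the information ``$u$ is not mapped to $v$'' can be obtained without branching. To control it, \cite{BLV} introduces a narrow Prover-Delayer game, a pebble game with blocking, and a Cops and Robber game with roadblocks. It proves simulations between them and then extends the analysis of~\cite{RFJNP} to roadblocks. The last step is the source of the factor $\frac25$.

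\paragraph{Our Techniques.}
Up to small changes, we use the same graphs. The picture of a robber and a wall is that of~\cite{GLNS,RFJNP}, and Section~\ref{sec:walls} is a streamlined form of their analysis, proved here in full. Descending into the smaller of two subtrees is the argument of Pudl\'ak and Impagliazzo~\cite{PI}. Two observations let us drop all the games.

First, a positive literal that is alone in its color class can always be falsified by swapping twins, so it does not obstruct the robber. A wall must obstruct all $k$ rows and has fewer than $2k$ literals. Hence it obstructs some row by one negative literal, and such literals can only be acquired by branching.

Second, we start at a lowest falsifiable clause that is not a wall. Below this clause the robber never changes ends, and outside that end only twins are swapped. It remains to count the branchings while the wall crosses the grid once.

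\paragraph{Further Related Work.}
The paper~\cite{RFJNP} also contains a trade-off for tree-like resolution, for xorified formulas that are not isomorphism formulas. Recently, Lichter and Vinall-Smeeth~\cite{LV} used two compressed grids joined by crossings, together with further games, to prove a $2^{\Omega(n^{k/2})}$ bound on the order of treewidth-$k$ graphs that distinguish two graphs by homomorphism counts.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\|a\|_m$ for the distance from the integer $a$ to the nearest multiple of~$m$. The \emph{color class size} of a vertex-colored graph is the largest number of vertices that share a color.

\paragraph{Resolution.}
Clauses are sets of literals, and the clauses of a CNF formula are its \emph{axioms}. A \emph{derivation} is a directed acyclic graph of clauses, each of which is an axiom or follows from its \emph{premises} by one of two rules.
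\begin{itemize}
\item \emph{Resolution rule:} from $A\vee x$ and $B\vee\neg x$ infer $A\vee B$.
\item \emph{Narrow rule}~\cite{GT}: from an axiom $A\vee\lambda_1\vee\dots\vee\lambda_\ell$, the \emph{main premise}, and the clauses $A_1\vee\overline{\lambda_1},\dots,A_\ell\vee\overline{\lambda_\ell}$ infer $A\vee A_1\vee\dots\vee A_\ell$.
\end{itemize}
Both rules are sound: an assignment that falsifies the conclusion falsifies a premise. A \emph{refutation} derives the empty clause. Its \emph{size} is its number of nodes, and it is \emph{tree-like} if its graph is a tree, which we picture with the empty clause on top. A derivation is \emph{$k$-narrow} if all its clauses other than axioms have at most $k$ literals. A \emph{resolution refutation} uses only the first rule, and its \emph{width} is the largest number of literals in any of its clauses.

\paragraph{Isomorphism Formulas.}
For colored graphs $\G$ and $\H$, the formula $\ISO$ of~\cite{TW,BLV} has a variable $x_{u,v}$ for all $u\in V_\G$ and $v\in V_\H$, read as ``$u$ is mapped to $v$''. Its axioms are the following.
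\begin{itemize}
\item \emph{Color clauses:} $\bigvee_v x_{u,v}$ for each $u$, and $\bigvee_u x_{u,v}$ for each $v$. Each disjunction ranges over the vertices of the same color in the other graph.
\item \emph{Bijection clauses:} $\neg x_{u,v}\vee\neg x_{u',v'}$ if exactly one of $u=u'$ and $v=v'$ holds.
\item \emph{Edge clauses:} $\neg x_{u,v}\vee\neg x_{u',v'}$ if $u\ne u'$ and exactly one of $uu'\in E_\G$ and $vv'\in E_\H$ holds.
\end{itemize}
The formula is satisfiable exactly if the graphs are isomorphic.

\section{Twinned and Compressed CFI Graphs}\label{sec:graphs}

Fix $k$, $t$, and $n$ as in Theorem~\ref{thm:narrow}, and put $q:=2k$, so that $k+t<q$.

\paragraph{The Periods.}
Take the first $k$ primes greater than $k$. For $s\in[k]$, let $p_s$ be the least power of the $s$-th of them that is at least $n^{1/(t+1)}$. Put $p_0:=4q$. The numbers $p_0,\dots,p_k$ are pairwise coprime. Indices in $[k]$ are added cyclically, so $p_{k+1}=p_1$. Define
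\[
M:=qp_0=4q^2,\qquad m_i:=M\,p_i\cdots p_{i+t}\quad(i\in[k]),\qquad L:=M\,p_1\cdots p_k .
\]
Then $M\mid m_i\mid L$ and $m_i=\Theta(n)$. We say that row $i$ \emph{sees} $p_0$ and $p_i,\dots,p_{i+t}$. Thus $m_i/q$ is the product of the numbers seen by row $i$. All rows see $p_0$, and every other $p_s$ is seen by $t+1$ cyclically consecutive rows.

\paragraph{The Grid and Its Cells.}
The cylindrical \emph{grid} has the vertices $(i,j)$ with row $i\in[k]$ and column $0\le j<L/2+q$. Each row is a path, and each column is a cycle of length $k$. For $e\in\{0,L/2\}$, the \emph{end at $e$} consists of the columns $e,\dots,e+q-1$. The remaining columns form the \emph{middle}.

We partition the grid into \emph{cells}. Every vertex of an end is a cell by itself. Two vertices of the middle share a cell if they lie in the same row $i$ and their columns are congruent modulo $m_i$. A cell $c$ in row $i$ therefore has a column $\col(c)$ that is well defined modulo $m_i$. Row $i$ contains between $m_i/2$ and $m_i+2q$ cells, so there are $\Theta(n)$ cells in total.

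An edge leaves a vertex in one of four directions: up, down, left, or right. All vertices of a cell $c$ have the same set $\dir(c)$ of three or four directions. Call cells $c$ and $c'$ \emph{adjacent} if a grid edge leads from $c$ to $c'$. In that case $c\ne c'$, and the direction $d(c,c')$ of the edge is determined by the two rows and the two columns modulo $M$, because $k,M\ge3$.

\paragraph{The Graphs.}
Fix a vertex $o$ in one of the ends. The vertices of $\G$ are the triples $(c,\alpha,\beta)$, where $c$ is a cell, $\alpha\in\FF_2^{\dir(c)}$ has even weight, and $\beta\in\FF_2$. The vertices of $\H$ are defined in the same way, except that $\alpha$ has odd weight if $c=o$. In both graphs $(c,\alpha,\beta)$ has color~$c$, and it is joined to $(c',\alpha',\beta')$ if and only if
\[
c\text{ and }c'\text{ are adjacent}\quad\text{and}\quad\alpha_{d(c,c')}=\alpha'_{d(c',c)} .
\]
The bit $\beta$ does not affect the edges; it only creates twins. Every color class has $8$ or $16$ vertices, so both graphs have order $\Theta(n)$ and color class size $16$.

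\begin{lemma}\label{lem:upper}
$\ISO$ has a $k$-narrow refutation and a resolution refutation of width at most $k+15$.
\end{lemma}

\begin{proof}
List the grid vertices column by column, each column in the order of the rows, as $v_1,\dots,v_N$. The indices of neighbors differ by at most $k$. Let $c_s$ be the cell of $v_s$, and write $x_{s,y}$ for $x_{(c_s,0,0),y}$. Call a sequence $y_1,\dots,y_s$ of vertices of $\H$ \emph{consistent} if each $y_a$ has color $c_a$, and $y_ay_{a'}\in E_\H$ whenever $v_av_{a'}$ is a grid edge. No sequence of length $N$ is consistent. Indeed, exactly one of its vectors $\alpha$ would have odd weight, whereas the entries of these vectors would come in equal pairs, one pair per grid edge.

We show by downward induction on $s$ that, for every consistent $y_1,\dots,y_s$, some subclause of
\[
C:=\bigvee_{a\in[s],\ a>s-k}\neg x_{a,y_a}
\]
has a derivation of the required kind. For $s=0$ this is the lemma, and for $s=N$ it is vacuous.

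Let $s<N$. For each $y\in V_\H$ of color $c_{s+1}$ we can derive a subclause $C_y$ of $C\vee\neg x_{s+1,y}$. If $y_1,\dots,y_s,y$ is consistent, this holds by induction. Otherwise $y_ay\notin E_\H$ for some neighbor $v_a$ of $v_{s+1}$ with $s-k<a\le s$. Since $(c_a,0,0)$ and $(c_{s+1},0,0)$ are joined in $\G$, the clause $\neg x_{a,y_a}\vee\neg x_{s+1,y}$ is then an edge clause.

If some $C_y$ is contained in $C$, we are done. Otherwise, the narrow rule applied to the color clause $\bigvee_y x_{s+1,y}$ and the clauses $C_y$ gives a subclause of $C$, which has at most $k$ literals. In plain resolution we resolve the color clause with the $C_y$ one at a time. Each resolvent has at most $15$ literals outside $C$.
\end{proof}

\section{Walls in the Compressed Grid}\label{sec:walls}

For a set $X$ of grid edges and a grid vertex $v$, let $X(v)$ be the indicator vector of the directions in which edges of $X$ leave $v$. We call $X$ \emph{compressible} if $X(v)$ depends only on the cell $c$ of $v$, and then we write $X(c)$. Compressible sets are closed under symmetric difference. We identify paths with their edge sets; every path inside an end is compressible.

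A path or column \emph{avoids} a set $W$ of cells if none of its vertices lies in a cell of $W$. If $|W|\le k+t$, then each end has a column that avoids $W$, since an end has $q$ columns.

\begin{definition}[Wall]
Let $j\in\mathbb Z$. A set $W$ of cells is a \emph{wall at $j$} if it has a cell in every row, and $\|j-\col(c)\|_{m_i}<q$ whenever $c$ is its only cell in row $i$. It is a \emph{wall} if it is a wall at some~$j$.
\end{definition}

\noindent This depends on $j$ only modulo $L$. The next two lemmas say that only walls can stop the robber, and that walls move slowly.

\begin{lemma}\label{lem:passage}
Let $W$ be a set of at most $k+t$ cells that is not a wall. Let $r$ and $r'$ be vertices in the ends whose columns avoid $W$. Then some compressible path from $r$ to $r'$ avoids $W$.
\end{lemma}

\begin{proof}
It suffices to find a compressible path $P$ from the first to the last column that avoids $W$ and never moves left. The columns of $r$ and $r'$ and the part of $P$ between them then contain a path from $r$ to $r'$. In the middle this path is either empty or equal to $P$, so it is compressible.

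If $W$ has no cell in some row, let $P$ be that row. So assume that $W$ has a cell in every row. As $|W|<q$, there is a residue $\rho$ modulo $q$ that differs from $\col(c)$ for all $c\in W$. The columns congruent to $\rho$ avoid $W$; call them \emph{free}. For $B\in\mathbb Z$, let \emph{block $B$} consist of the columns strictly between $\rho+Bq$ and $\rho+(B+1)q$. Call row $i$ \emph{single} if $W$ has exactly one cell in it. All vertices of that cell lie in blocks congruent to one number $B_i$ modulo $m_i/q$.

Suppose that for each $s\in\{0,\dots,k\}$, the numbers $B_i$ of the single rows that see $p_s$ agree modulo $p_s$. By the Chinese remainder theorem, there is then a $B$ with $B\equiv B_i\pmod{m_i/q}$ for all single rows $i$. So $W$ is a wall at $\rho+Bq$, contrary to our assumption.

Hence two single rows $i$ and $i'$ see a common $p_s$ and satisfy $B_i\not\equiv B_{i'}\pmod{p_s}$. Fix a vertical route from $i$ to $i'$ through rows that see $p_s$. Let $P$ traverse the blocks congruent to $B_i$ modulo $p_s$ in row $i'$ and all other blocks in row $i$, changing rows along the fixed route in the free columns (Figure~\ref{fig:path}). Then $P$ avoids $W$. It repeats with period $qp_s$, which divides the period of every row that it visits. So $P$ is compressible.
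\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.5cm]
\foreach \y in {0,1,2} \draw[gray!60] (-0.3,\y) -- (7.3,\y);
\foreach \x in {0,...,7} \draw[gray,dashed] (\x,-0.5) -- (\x,2.5);
\draw[blue,very thick] (-0.3,2) -- (1,2) -- (1,0) -- (2,0) -- (2,2) -- (6,2) -- (6,0) -- (7,0) -- (7,2) -- (7.3,2);
\foreach \x/\y in {1.5/2,6.5/2,3.4/0,0.5/1,1.7/1,5.5/1,6.7/1} \fill (\x,\y) circle (2.5pt);
\node at (-0.6,2) {$i$};
\node at (-0.6,0) {$i'$};
\end{tikzpicture}
\caption{The path $P$ for $p_s=5$. Free columns are dashed. The dots mark where the cells of $W$ can lie, taken modulo $qp_s$.}
\label{fig:path}
\end{figure}

\begin{lemma}\label{lem:rigid}
Let $j,j'\in\mathbb Z$.
\begin{enumerate}
\item[(a)] If $\|j-j'\|_{m_i}<2q$ for at least $k-t$ rows $i$, then $\|j-j'\|_L<2q$.
\item[(b)] If $W$ is a wall at $j$, $W'$ is a wall at $j'$, and $|W\cup W'|\le k+t$, then $\|j-j'\|_L<2q$.
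\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each of these rows write $j-j'\equiv\delta_i\pmod{m_i}$ with $|\delta_i|<2q$. The $\delta_i$ are congruent modulo $M\ge4q$, so they all equal one number $\delta$. Every $p_s$ is seen by at least $t+1$ rows, and hence by one of the given rows. So their periods have least common multiple $L$, and $j-j'\equiv\delta\pmod L$.

(b) The union has a cell in every row, so in at least $k-t$ rows it has exactly one. In such a row $i$, this cell is the only cell of both $W$ and $W'$. Thus $\|j-j'\|_{m_i}<2q$, and (a) applies.
\end{proof}

\section{Clauses as Cops}\label{sec:clauses}

\paragraph{States.}
A \emph{state} $(r,X,b)$ consists of
\begin{itemize}
\item a vertex $r$ in one of the ends, the \emph{robber},
\item a compressible set $X$ whose vertices of odd degree form the set $\{o\}\mathbin{\triangle}\{r\}$, and
\item a \emph{twin bit} $b(c)\in\FF_2$ for every cell $c$.
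\end{itemize}
We regard a state as the assignment in which $x_{u,v}$ is true if and only if
\[
u=(c,\alpha,\beta)\quad\text{and}\quad v=\bigl(c,\ \alpha+X(c),\ \beta+b(c)\bigr)\qquad\text{for some }c,\alpha,\beta .
\]
For $c\ne r$, the vector $X(c)$ has odd weight exactly if $c=o$. So this map is a bijection between the classes of color $c$ in $\G$ and $\H$. For $c=r$ the parity is wrong and no variable is true. The map preserves edges and non-edges, because $X(c)_{d(c,c')}=X(c')_{d(c',c)}$ for adjacent cells: both bits tell whether a grid edge between the two cells is in $X$. Hence \emph{the only axioms that a state falsifies are the color clauses of color $r$}.

\paragraph{Held Cells.}
The variable $x_{u,v}$ and its two literals \emph{belong} to the cell that is the color of $u$, and also to the row of this cell.

\begin{definition}[Held Cells]
A clause $C$ \emph{holds} a cell $c$ if a negative literal of $C$, or at least two literals of $C$, belong to $c$. Let $W(C)$ be the set of cells held by $C$. We call $C$ a wall (at $j$) if $W(C)$ is one. A state \emph{safely falsifies} $C$ if it falsifies $C$ and the robber's column avoids $W(C)$.
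\end{definition}

\noindent A color clause of color $r$ holds $r$. Therefore no axiom is safely falsified. The next lemma shows that only the held cells restrict the robber.

\begin{lemma}\label{lem:move}
Let $(r,X,b)$ falsify $C$, and let $Y$ be a compressible path that leads from $r$ to a vertex $r'$ in an end and avoids $W(C)$. Then the state $(r',X\mathbin{\triangle}Y,b')$ falsifies $C$ for some $b'$.
\end{lemma}

\begin{proof}
For a held cell $c$ put $b'(c):=b(c)$. As $Y(c)=0$, the literals belonging to $c$ stay false. At most one literal of $C$ belongs to any other cell $c$. This literal is positive, so it is true for at most one value of the twin bit, and we let $b'(c)$ be a value that makes it false.
\end{proof}

\begin{lemma}\label{lem:inference}
Let a clause $C$ with at most $k+t-1$ literals be inferred by one of the two rules. There is a set $S(C)\supseteq W(C)$ of at most $k+t$ cells such that $W(D)\subseteq S(C)$ for every premise $D$ that is falsified by some state.
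\end{lemma}

\begin{proof}
Start with the cells to which a literal of $C$ belongs. For the resolution rule, add the cell of the resolved variable. For the narrow rule with a color clause as main premise, add the one cell to which the literals of that clause belong. In both cases, all literals of all premises belong to the chosen cells.

In the remaining case the main premise is a bijection or edge clause, which no state falsifies. Every other premise consists of a subclause of $C$ and one positive literal. So it holds only cells to which a literal of $C$ belongs.
\end{proof}

\noindent Suppose that a state falsifies $C$ and that the robber's column avoids $S(C)$. Then the state falsifies a premise by soundness, and every premise that it falsifies is safely falsified.

\begin{lemma}\label{lem:lone}
Let $C$ be a wall at $j$ with at most $k+t-1$ literals. Let $e\in\{0,L/2\}$ satisfy $\|j-e\|_L\ge2q$. Then there is a row to which exactly one literal of $C$ belongs, such that this literal is negative, its cell $c$ lies outside the end at $e$, and $\|j-\col(c)\|_M<q$.
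\end{lemma}

\begin{proof}
Every row contains a held cell, so there are at least $k-t$ rows to which exactly one literal belongs. In such a row $i$, the cell $c$ of this literal is the only held cell. Hence the literal is negative and $\|j-\col(c)\|_M\le\|j-\col(c)\|_{m_i}<q$. If all these cells were in the end at $e$, then $\|j-e\|_{m_i}<2q$ would hold for all these rows. This contradicts Lemma~\ref{lem:rigid}(a).
\end{proof}

\section{The Trade-Off Between Width and Tree-Like Size}

\begin{proof}[Proof of Theorems~\ref{thm:narrow} and~\ref{thm:plain}]
Take the graphs of Section~\ref{sec:graphs}. Lemma~\ref{lem:upper} gives both upper bounds and shows that the graphs are not isomorphic. A resolution refutation of width at most $k+t-1$ is $(k+t-1)$-narrow. So it remains to bound the size of a tree-like $(k+t-1)$-narrow refutation $\pi$. We name the nodes of $\pi$ by their clauses. A safely falsified node is not an axiom, so it has premises and at most $k+t-1$ literals.

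\medskip\noindent\textbf{Step 1: Choosing an end.}
The root is safely falsified, namely by $(o,\emptyset,0)$, and it is not a wall. Among the nodes with these two properties, let $C_0$ have the smallest subtree. Then every safely falsified node strictly below $C_0$ is a wall.

Choose $e\in\{0,L/2\}$ such that $\|j-e\|_L>L/4-2q$ whenever a subset of $S(C_0)$ is a wall at~$j$. This is possible: modulo $L$, any one such $j$ has distance at least $L/4$ from $0$ or from $L/2$, and by Lemma~\ref{lem:rigid}(b) all others have distance less than $2q$ from it. Call the end at $e$ the \emph{hideout}.

Some column of the hideout avoids $S(C_0)$. By Lemmas~\ref{lem:passage} and~\ref{lem:move}, there is a state $(r_1,X_1,b_1)$ that falsifies $C_0$ and has its robber in this column. It safely falsifies a premise $C_1$ of $C_0$. Hence $C_1$ is a wall at some $j_1$, and $W(C_1)\subseteq S(C_0)$ gives
\begin{equation}\label{eq:far}
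\|j_1-e\|_L>L/4-2q .
\end{equation}

\medskip\noindent\textbf{Step 2: Descending.}
Call a state $(r,X,b)$ \emph{admissible} if $r$ is in the hideout and $X(c)=X_1(c)$ for all cells $c$ outside it. Call a node \emph{good} if it lies strictly below $C_0$ and is safely falsified by an admissible state. So $C_1$ is good, and every good node is a wall.

A variable $x_{u,v}$ is \emph{live} if $u=(c,\alpha,\beta)$ and $v=(c,\alpha+X_1(c),\beta')$ for a cell $c$ outside the hideout and some $\alpha,\beta,\beta'$. Consider such a cell $c$ in an admissible state. Every true variable belonging to $c$ is live, and flipping $b(c)$ flips exactly the live variables belonging to $c$. Let $\Lambda(C)$ be the set of cells to which a live variable of $C$ belongs.

\begin{claim}\label{clm:step}
Let $C$ be a good node and a wall at $j$, where $\|j-e\|_L\ge2q$. Then
\begin{enumerate}
\item[(a)] $\|j-\col(c)\|_M<q$ for some $c\in\Lambda(C)$, and
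\item[(b)] $C$ has a good premise $D$ such that $\Lambda(D)\subseteq\Lambda(C)$, or the subtree of $D$ is at most half as large as that of $C$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Take an admissible state that safely falsifies $C$, and take the row and the negative literal given by Lemma~\ref{lem:lone}. The variable of this literal is true and belongs to a cell outside the hideout. So it is live, which proves (a).

Inside the hideout, this row contains no held cell. Together with the robber's column and a column of the hideout that avoids $S(C)$, it yields a path inside the hideout that takes the robber to the latter column and avoids $W(C)$. By Lemma~\ref{lem:move}, we obtain an admissible state that falsifies $C$ and whose robber's column avoids $S(C)$. It falsifies a premise $D$, and $D$ is good.

If $\Lambda(D)\subseteq\Lambda(C)$, we are done. Otherwise, flip the twin bit of a cell in $\Lambda(D)\setminus\Lambda(C)$. The new state is admissible, has the same robber, and still falsifies $C$, but it satisfies $D$. So it falsifies a different premise, which is good as well. The subtrees of the two premises are disjoint, and we take the premise with the smaller one.
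\end{proof}

Starting from $C_1$ and $j_1$, we build a path in $\pi$. As long as $\|j_s-e\|_L\ge2q$, let $C_{s+1}$ be the premise of $C_s$ given by Claim~\ref{clm:step}(b). Both nodes are walls, and their held cells lie in $S(C_s)$. By Lemma~\ref{lem:rigid}(b), we can choose an integer $j_{s+1}$ such that $C_{s+1}$ is a wall at $j_{s+1}$ and
\begin{equation}\label{eq:slow}
|j_{s+1}-j_s|<2q .
\end{equation}
Since $\pi$ is finite, we reach an index $T$ with $\|j_T-e\|_L<2q$. By~\eqref{eq:far}, $|j_T-j_1|>L/4-4q$.

\medskip\noindent\textbf{Step 3: Counting.}
Let $h$ be the number of steps with $\Lambda(C_{s+1})\not\subseteq\Lambda(C_s)$. Each of them at least halves the subtree, so $\pi$ has size at least $2^h$. These steps cut $C_1,\dots,C_{T-1}$ into at most $h+1$ runs, and along each run $\Lambda$ can only shrink.

Consider a run with first node $C_a$. Split the $M=4q^2$ residues modulo $M$ into $q$ intervals of length $4q$. As $|\Lambda(C_a)|<q$, one of these intervals contains no $\col(c)$ with $c\in\Lambda(C_a)$. By Claim~\ref{clm:step}(a), no $j_s$ of the run is congruent to one of the $2q$ central residues of this interval. By~\eqref{eq:slow}, the run cannot jump over them either. So its values $j_s$ lie among $M-2q$ consecutive integers. The run and the step that leaves it therefore change $j_s$ by less than $M$ in total.

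Summing over the runs gives $(h+1)M>L/4-4q$. Hence
\[
h>\frac{L}{4M}-2=\frac{p_1\cdots p_k}{4}-2\ge\frac{n^{k/(t+1)}}{4}-2 ,
\]
and $\pi$ has size $2^{\Omega(n^{k/(t+1)})}$.
\end{proof}

\paragraph{Conclusion and Open Questions.}
We proved the trade-off of~\cite{BLV} by following one branch of the refutation, for all $t\le k-1$. As in~\cite{BLV}, the bound is super-exponential in the formula size $O(n^4)$ when $k/(t+1)>4$. The two parts of Theorem~\ref{thm:plain} concern a common width once $t\ge16$. Our argument needs a row that is obstructed by a single literal, so it cannot reach width $2k$. It also relies on the grid. The questions of~\cite{BLV} about a much wider range of widths, and about a general passage from pebble game rounds to tree-like size, are not settled here.

\end{document}
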